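\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}

\title{For exotic disks, every bounded ultrametric is a stabilization distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth showed that an exotic pair of disks in the four-ball can survive any prescribed number of internal stabilizations. We determine which systems of distances occur in a whole family of exotic disks. For the stabilization distance of Juh\'asz and Zemke, a metric space is realized by pairwise exotic disks with common boundary exactly when it is countable and its metric is a bounded, integer-valued ultrametric. The same disks realize these spaces for the 1-handle distance. In particular, for every $p$ there is a knot bounding infinitely many disks, any two of which remain exotic after $p-1$ stabilizations and become isotopic after $p$. The lower bounds come from Konno's Seiberg--Witten invariant on the adjunction complex.
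\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wall proved that homeomorphic, closed, simply connected 4-manifolds become diffeomorphic after summing with enough copies of $S^2\times S^2$ \cite{Wall}. Baykur and Sunukjian proved an analogue for surfaces: homologous surfaces become isotopic after enough \emph{internal stabilizations}, that is, after attaching enough tubes \cite{BS}. Neither theorem says how many stabilizations are required. The question is most delicate for \emph{exotic} surfaces, which are isotopic topologically but not smoothly.

In the four-ball, Miller--Powell \cite{MP} and Juh\'asz--Zemke \cite{JZ} found topologically distinct disks that need many tubes. Guth \cite{Guth} found, for each $p$, an exotic pair of disks that needs exactly $p$. Hayden \cite{Hayden} used Khovanov homology to obtain exotic pairs of higher genus that survive one tube. Guth, Hayden, Kang and Park \cite{GHKP} showed that $(p,1)$-cabling turns any two disks distinguished by knot Floer homology into disks that need at least $p$ tubes. They also gave the first infinite family of pairwise exotic disks, and a version of it whose members remain distinct when the boundary is allowed to move. In certain closed 4-manifolds, Auckly \cite{Auckly} obtained infinite families of homologically essential surfaces with unbounded distances.

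In the ball, the results on large distance and on infinite families have remained separate. Knot Floer homology over $\mathbb F_2$ is finite in each bigrading, so it separates only finitely many disks with a given boundary. The infinite family of Whitehead doubles in \cite{GHKP} dissolves after one tube (Proposition \ref{prop:upper}). We show that infinite families can have any prescribed distance, and that different distances can be arranged within one family.

Let $J=\Wh(4_1\#4_1)$ be the positive untwisted Whitehead double, let $J_p$ be its $(p,1)$-cable, and let $K_p=J_1\#\cdots\#J_p$. Give $\Z^p$ the metric
\[
\delta(x,y)=\max\{q: x_q\neq y_q\},\qquad \delta(x,x)=0 .
\]

\begin{mainthm}\label{thm:main}
Let $p\geq1$.
\begin{enumerate}
\item The knot $J_p$ bounds infinitely many ribbon disks, any two of which remain exotic after $p-1$ internal stabilizations and become smoothly isotopic after $p$.
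\item The knot $K_p$ bounds pairwise exotic ribbon disks $D_x$, $x\in\Z^p$, such that $D_x$ and $D_y$ need exactly $\delta(x,y)$ internal stabilizations to become smoothly isotopic.
\end{enumerate}
The complement of each of these disks has fundamental group $\Z$.
\end{mainthm}

\subsection{Stabilization distance}

There are two standard distances, both recalled in Section \ref{sec:distances}. The \emph{1-handle distance} $d$ counts tubes. The \emph{stabilization distance} $\mu\le d$ of \cite{JZ} allows more general stabilizations and destabilizations, and records the largest genus that occurs along the way. The two agree on the disks of Theorem \ref{thm:main}. The distance $\mu$ satisfies the ultrametric inequality
\[
\mu(D,D'')\leq\max\{\mu(D,D'),\mu(D',D'')\}.
\]

Say that a metric space $(S,s)$ is \emph{realized by $\mu$} if some knot bounds topologically isotopic disks $D_u\subset B^4$, $u\in S$, with $\mu(D_u,D_v)=s(u,v)$ for all $u,v$. Realization by $d$ is defined in the same way.

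\begin{mainthm}\label{thm:classify}
A metric space is realized by $\mu$ if and only if it is countable and its metric is a bounded, integer-valued ultrametric. Every such space is also realized by $d$, using the same disks.
\end{mainthm}

Isotopies above fix the boundary. The lower bounds do not depend on this convention if we change the knot.

\begin{mainthm}\label{thm:absolute}
For each $p\ge 1$ there is a hyperbolic knot bounding topologically isotopic ribbon disks $D'_x$, $x\in\Z^p$, with $d(D'_x,D'_y)=\mu(D'_x,D'_y)=\delta(x,y)$ and the following property. If $k<\delta(x,y)$, then no diffeomorphism of $B^4$ carries a $k$-fold 1-handle stabilization of $D'_x$ to one of $D'_y$.
\end{mainthm}

One would like a single knot that works for every $p$ at once. For $\mu$ this is impossible: any two slice disks of $K$ satisfy $\mu\le 2g(K)$, where $g(K)$ is the Seifert genus (Proposition \ref{prop:diameter}). For $d$ we do not settle the question. We show that it does not depend on the knot, and that it is a question about closed surfaces.

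\begin{mainthm}\label{thm:closed}
Let $K$ be any slice knot. Then $d$ is unbounded on exotic pairs of disks with boundary $K$ if and only if it is unbounded on exotic pairs of 2-spheres in $S^4$.
\end{mainthm}

An exotic 2-sphere in $S^4$ has been announced in \cite{OA}. Nothing here depends on that announcement, and we know of no exotic pair of spheres in $S^4$ proved to have $d>1$.

\subsection{Cabled disks}

As in \cite{Guth}, large distance is produced by cabling. We detect it with integer-valued Seiberg--Witten invariants. Let $A$ be a slice disk for a knot $K$, and let $A_p$ be its $(p,1)$-cable. In the trace of $+1$-surgery on $K$, the disk $A$ and the core of the 2-handle form a sphere of square $1$. Blowing down this sphere gives a homology ball $C(A)$ with boundary $S^3_1(K)$.

\begin{mainthm}\label{thm:cable}
Let $A$ and $A'$ be slice disks for $K$. Let $V$ be a compact 4-manifold with $\partial V=-S^3_1(K)$, $H_1(V)=0$ and $b^+(V)\geq2$. Suppose that a spin$^c$ structure $\ft$ on $V$ extends to spin$^c$ structures of formal dimension zero with
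\[
|\SW(V\cup C(A),\ft)|\neq|\SW(V\cup C(A'),\ft)| .
\]
Then $\mu(A_p,A'_p)\geq p$ for every $p\geq1$.
\end{mainthm}

This is a gauge-theoretic counterpart of the cabling theorem of \cite{GHKP}. Its proof closes up the cabled disk to a surface of degree $p$ in a $\CP$ summand. After blowing up, this surface violates the adjunction inequality, and it continues to do so after $p-1$ stabilizations. Konno's invariant \cite{Konno} is defined on such surfaces, and we show that it cannot change along the way. Adjunction inequalities in families were used earlier to obstruct isotopy by Baraglia \cite{Baraglia}, and to bound stabilization numbers by Auckly \cite{Auckly}. Those arguments compare a surface with its image under an ambient diffeomorphism. In $B^4$, a diffeomorphism fixing the boundary never changes the isotopy class of a surface.

We apply Theorem \ref{thm:cable} to Whitehead doubles of the roll-spun disks of $4_1\#4_1$. These are the disks considered in \cite{GHKP}, where they are distinguished by building on Gompf's infinite order corks \cite{Gompf}. Section \ref{sec:manifolds} gives a variant of Gompf's embedding that has exactly the form we need.

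\section{Preliminaries}

Manifolds are smooth and oriented. Surfaces in $B^4$ are properly embedded, are products near the boundary, and are connected unless we say otherwise. Isotopies fix the boundary. If $C\subset S^3\times I$ is a cobordism from $\partial\Sigma$ to another link, we write $C\Sigma$ for the union and $\overline C$ for the reverse of $C$. A \emph{$\Z$-surface} is a surface whose complement has fundamental group $\Z$.

\subsection{Three notions of stabilization distance}\label{sec:distances}

A \emph{1-handle} for a surface is an embedded $I\times D^2$ that meets the surface exactly in its feet $\partial I\times D^2$. Attaching it replaces the feet by $I\times S^1$, and we require the result to be oriented compatibly. The \emph{trivial} stabilization $\Sigma\#T^2$ is the sum with an unknotted torus. Up to isotopy, a 1-handle is determined by a double coset of the peripheral subgroup. Hence every 1-handle on a $\Z$-surface is trivial \cite{Boyle,BS}.

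\begin{defn}
For surfaces of equal genus and boundary, $d(\Sigma,\Sigma')$ is the least $k$ such that attaching $k$ suitable 1-handles to each produces isotopic surfaces.
\end{defn}

This number is finite for homologous surfaces \cite{BS,JZ}, and it satisfies the triangle inequality \cite{MP}.

\begin{defn}[\cite{JZ}]\label{def:mu}
Let $B$ be a 4-ball in the interior of $B^4$ that meets $\Sigma$ in disks which can be simultaneously isotoped into $\partial B$. A \emph{stabilization} of $\Sigma$ replaces these disks by any connected surface $S_0\subset B$ with the same boundary. For disks $D$ and $D'$, the distance $\mu(D,D')$ is the least $k$ such that $D$ and $D'$ are joined by isotopies, stabilizations and their inverses, through surfaces of genus at most $k$.
\end{defn}

We prove our lower bounds for a still smaller distance, a close relative of the cobordism distance of \cite{JZ}.

\begin{defn}
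A surface $\Sigma'$ is a \emph{tubing} of $\Sigma$ if it is obtained by attaching disjoint 1-handles to $\Sigma\sqcup G$. Here $G$ is a closed surface disjoint from $\Sigma$, possibly empty or disconnected. Two surfaces are \emph{$k$-equivalent} if they are joined by isotopies, tubings and their inverses, through surfaces of genus at most $k$. For disks, $\rho(D,D')$ is the least $k$ for which they are $k$-equivalent.
\end{defn}

Concatenating sequences shows that $\mu$ and $\rho$ satisfy the ultrametric inequality.

\begin{lemma}\label{lem:compare}
We have $\rho\leq\mu\leq d$.
\end{lemma}

\begin{proof}
Attaching a 1-handle is a stabilization, so $\mu\le d$. It remains to show that a stabilization is a tubing, up to isotopy. In the notation of Definition \ref{def:mu}, let $L=\partial S_0$, and isotope $\Sigma\cap B$ to a union of disks $\mathcal D\subset\partial B$. Choose an inward collar $\partial B\times[0,3]$ in which $S_0$ is a product. After an isotopy,
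\[
\Sigma\cap B=(L\times[0,1])\cup(\mathcal D\times\{1\}).
\]
Let $G$ be the union of $\mathcal D\times\{2\}$ and the part of $S_0$ beyond level $2$. Attaching the 1-handles $\mathcal D\times[1,2]$ to $\Sigma\sqcup G$ gives the stabilized surface.
\end{proof}

\begin{lemma}\label{lem:ribbon}
Let $D$ and $D'$ be disks bounded by $K$. If $C$ is a concordance from $K$ consisting of births and saddles, then $\rho(CD,CD')=\rho(D,D')$. In particular, boundary sum with a fixed ribbon disk preserves $\rho$.
\end{lemma}

\begin{proof}
Gluing on a concordance cannot increase $\rho$, so
\[
\rho(\overline CCD,\overline CCD')\le\rho(CD,CD')\le\rho(D,D').
\]
As Zemke observed \cite{Zemke}, $\overline CC$ is obtained from $K\times I$ by tubing on disjoint 2-spheres. Each birth and the corresponding death form a sphere, and each saddle and its reverse form a tube. Thus $\rho(\overline CCD,D)=0=\rho(\overline CCD',D')$, and the outer terms above are equal.
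\end{proof}

\subsection{Surfaces induced by satellites}

A surface $\Sigma\subset B^4$ bounded by a knot has a canonical normal framing. It is characterized by the condition that push-offs of curves in $\Sigma$ are null-homologous in $B^4\setminus\Sigma$, so it is preserved by isotopies.

The \emph{cable} $\Sigma_p$ consists of $p$ parallel copies of $\Sigma$, joined in a collar of $S^3$ by $p-1$ half-twisted bands. Its boundary is the $(p,1)$-cable of $\partial\Sigma$. The \emph{Whitehead double} $\Wh(\Delta)$ of a disk $\Delta$ consists of two oppositely oriented parallel copies, joined in the collar by a band with one full twist.

We use the positive clasp. Equivalently, if $w$ is the Whitehead pattern and $\eta$ is the axis of its solid torus, then $+1$-surgery on the unknot $w$ turns $\eta$ into the right-handed trefoil.

Both operations take ribbon disks to ribbon disks. A satellite of a disk $\Delta$ lies in the 4-ball $\nu(\Delta)=\Delta\times D^2$, and is an unknotted disk in that ball.

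\begin{lemma}[cf.\ \cite{GHKP}]\label{lem:Z}
For any slice disk $\Delta$, the disk $\Wh(\Delta)$ is a $\Z$-disk. Cables and boundary sums of $\Z$-disks are $\Z$-disks.
\end{lemma}

\begin{proof}
The group of a satellite disk is the pushout of
\[
\pi_1(B^4\setminus\Delta)\longleftarrow\Z\longrightarrow\Z,
\]
where the left map is the inclusion of a meridian and the right map is multiplication by the winding number. For a Whitehead double the right map is zero, and a meridian normally generates $\pi_1(B^4\setminus\Delta)$. For a cable of a $\Z$-disk the left map is an isomorphism. In both cases the pushout is $\Z$. A boundary sum amalgamates two copies of $\Z$ along their generators.
\end{proof}

By Conway and Powell \cite[Theorem 1.2]{CP}, any two $\Z$-disks with the same boundary are topologically isotopic rel boundary.

\begin{lemma}\label{lem:zero}
If $A$ and $A'$ are disks with $\rho(A,A')=0$, then $\rho(A_2,A'_2)=0$.
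\end{lemma}

\begin{proof}
Cabling respects isotopy, so we may assume that $A'$ is obtained by attaching 1-handles to $A\sqcup G$. Choose a nowhere zero normal field on $A\sqcup G$ that is canonical near $\partial A$. After rotating it near the feet, we can extend it over each handle as a field normal to that handle. Pushing along this field gives a disjoint copy of the whole configuration. It also gives the canonical push-off of $A'$, since the framing of a disk is unique. Hence $A'_2$ is a tubing of $A_2$, using two copies of $G$ and of each handle.
\end{proof}

\subsection{Upper bounds for the stabilization distance}

\begin{prop}\label{prop:upper}
Let $\Delta$ be a slice disk for $K$. The isotopy class of $\Wh(\Delta)_p\#pT^2$ depends only on $K$ and $p$.
\end{prop}

\begin{proof}
First let $p=1$. Inside the collar, $\Wh(\Delta)$ is $\Delta\times\partial\sigma$ for an arc $\sigma\subset D^2$. Choose a small disk $\Delta_0\subset\Delta$ and attach the 1-handle $\Delta_0\times\sigma$. The two sheets become an annulus. The solid torus $(\Delta\setminus\operatorname{int}\Delta_0)\times\sigma$ guides an isotopy from this annulus to a pushed-in copy of $K\times\sigma$. The resulting surface does not depend on $\Delta$. The handle is trivial by Lemma \ref{lem:Z}, which proves the case $p=1$.

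For any surface $\Sigma$, a trivial tube can be drawn in a 3-dimensional slice of a small 4-ball. Pushing off perpendicularly to the slice gives the canonical framing, and puts one trivial tube on each parallel copy. Thus $(\Sigma\#T^2)_p$ is isotopic to $\Sigma_p\#pT^2$. Now apply this to $\Sigma=\Wh(\Delta)$.
\end{proof}

The next bound uses the doubling of a cobordism, an idea we take from \cite{JMZ}.

\begin{prop}\label{prop:diameter}
Suppose that $r$ oriented band moves turn $K$ into an unlink. Then $\mu(D,D')\leq r$ for all slice disks $D,D'$ of $K$. In particular, $\mu(D,D')\leq 2g(K)$.
\end{prop}

\begin{proof}
Let $W$ be the cobordism given by the bands. Each band and its reverse form a tube, so $\overline WWD$ is obtained from $D$ by attaching $r$ 1-handles. It has genus $r$.

The part $WD$ is a connected surface in a smaller ball, and its boundary is an unlink. So $\overline WWD$ is a stabilization of the surface obtained by capping $\overline W$ with trivial disks. That surface is connected, has genus at most $r$, and does not depend on $D$. Hence $\mu(D,D')\leq r$.

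Finally, cutting the $2g(K)$ bands of a minimal genus Seifert surface turns $K$ into the unknot.
\end{proof}

\section{Gauge-theoretic background}

\subsection{Link surgery}

Let $M$ be the complement of an open neighborhood of a regular fiber in the rational elliptic surface $E(1)$. Let $L=L_1\cup L_2$ be a link with linking number zero and exterior $Y$. Fintushel and Stern define
\[
E(1)_L=M_1\cup(S^1\times Y)\cup M_2,
\]
where each $M_j$ is a copy of $M$. The fiber of $M_j$ is glued to the torus $T_j=S^1\times(\text{meridian of }L_j)$, and the boundary of the base disk is glued to the longitude of $L_j$. This manifold is simply connected, with $\chi=24$, $\sigma=-16$ and $b^+=3$. The classes $[T_1]$ and $[T_2]$ are linearly independent.

\begin{theorem}[{\cite[Theorem 1.9]{FS}}]\label{thm:FS}
The Seiberg--Witten polynomial of $E(1)_L$ is the symmetrized Alexander polynomial of $L$, in the variables $t_j=\exp(2[T_j])$.
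\end{theorem}

Let $W(n)$ be the twisted Whitehead link obtained from two components of the Borromean rings by $1/n$-surgery on the third. Thus $W(0)$ is the unlink. The Alexander polynomial of $W(n)$ is
\begin{equation}\label{eq:alex}
\pm n\,(t_1^{1/2}-t_1^{-1/2})(t_2^{1/2}-t_2^{-1/2}).
\end{equation}
As explained in \cite{FS}, the manifolds $E(1)_{W(n)}$ were first studied by Szab\'o.

\subsection{The adjunction complex}

Let $X$ be a closed 4-manifold with $b^+(X)\geq3$, and let $\fs$ be a spin$^c$ structure of formal dimension $-1$. Konno's \emph{adjunction complex} $\mathcal K(X,\fs)$ has as vertices the closed connected surfaces $F\subset X$ with
\begin{equation}\label{eq:violate}
[F]^2=0,\qquad \max\{2g(F)-2,\,0\}<|\langle c_1(\fs),[F]\rangle| .
\end{equation}
Its simplices are the collections of pairwise disjoint vertices.

Konno \cite{Konno} defines an integral cohomology class of degree zero on this complex. We regard it as a function $\Theta$ on vertices that is constant on connected components, and we use only differences of its values. Stretching the metric around a vertex eliminates all solutions of the Seiberg--Witten equations. The difference $\Theta(F)-\Theta(F')$ counts the solutions along a path between two such metrics.

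We need the following case of Konno's computation.

\begin{theorem}[{\cite[Theorem 4.9]{Konno}, with $k=1$}]\label{thm:konno}
Let $Z$ be a closed 4-manifold with $H_1(Z)=0$ and $b^+(Z)\geq2$, and let $\ft$ be a spin$^c$ structure on $Z$ of formal dimension zero. Let $p\geq2$ and $N=\CP\#p^2\CPb$, with standard homology basis $h,e_1,\dots,e_{p^2}$. Let $\fu$ be the spin$^c$ structure on $N$ whose first Chern class is $1$ on each basis element. Suppose that $F^+,F^-\subset N$ satisfy \eqref{eq:violate} for $\fu$, and that
\[
[F^\pm]=ph\pm(e_1+\dots+e_{p^2}).
\]
Then, in $\mathcal K(Z\#N,\ft\#\fu)$,
\[
\Theta(F^+)-\Theta(F^-)=\pm\SW(Z,\ft).
\]
\end{theorem}

Here $b^+(N)=1$ and $c_1(\fu)^2=\sigma(N)$, so $\ft\#\fu$ has formal dimension $-1$. The classes $[F^\pm]$ lie in the same half of the null cone, and $c_1(\fu)$ takes the values $p\pm p^2$ on them. These values have opposite signs, which makes $\{F^+,F^-\}$ a wall-crossing collection in Konno's terminology.

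\begin{lemma}\label{lem:component}
Let $F$ and $F'$ be vertices of $\mathcal K(X,\fs)$. If they are isotopic, or if $F'$ is a tubing of $F$, then $\Theta(F)=\Theta(F')$.
\end{lemma}

\begin{proof}
A vertex has trivial normal bundle, and any push-off of it is an adjacent vertex. Let $F_t$ be an isotopy. For $s$ close to $t$, the surface $F_s$ misses a fixed push-off of $F_t$. So the component containing $F_t$ is locally constant in $t$.

Now let $F'$ be obtained by attaching handles to $F\sqcup G$. Choose a nowhere zero normal field on $F$ that is transverse to the handles along their feet. A sufficiently small push-off along this field misses $F$, $G$ and the handles. It is therefore adjacent to both $F$ and $F'$.
\end{proof}

\section{Four-manifolds associated to exotic disks}\label{sec:manifolds}

Let $P$ be a once-punctured torus, and let $a,b\subset P$ be simple closed curves meeting once. The mapping torus $E$ of the product of Dehn twists $\tau_a\tau_b^{-1}$ is the exterior of the figure-eight knot. A collar of $\partial E$ has the form $S^1\times R$, where $R$ is an annular collar of $\partial P$ and the circles $S^1\times\{\mathrm{pt}\}$ are meridians.

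View $E$ as the exterior of a knotted arc $\alpha\subset B^3$. Then $\Delta^0=I\times\alpha\subset I\times B^3$ is the standard ribbon disk for $4_1\#4_1$, and its exterior is $I\times E$.

Define $f\colon S^3\to S^3$ on $\{1\}\times S^1\times R$ to be the product of the identity of $S^1$ with a Dehn twist in the interior of $R$. Extend it by the identity elsewhere. Since $f$ is isotopic to the identity, it extends to a radius-preserving diffeomorphism $\varphi$ of $B^4$ that equals $f$ on each sphere near the boundary. As $f$ fixes a neighborhood of $4_1\#4_1$, the disks $\Delta^n=\varphi^n(\Delta^0)$ are ribbon disks with the same boundary. Put
\[
A^n=\Wh(\Delta^n)=\varphi^n(A^0),\qquad n\in\Z .
\]
These are ribbon $\Z$-disks for $J$.

\begin{prop}\label{prop:V}
There is a compact 4-manifold $V$ with $\partial V=-S^3_1(J)$, $H_1(V)=0$ and $b^+(V)=3$ such that, for every $n\in\Z$,
\[
V\cup C(A^n)\cong E(1)_{W(\pm n)}\#\CPb .
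\]
\end{prop}

\subsection{Two local models}

A \emph{cusp} of a PL surface is a point near which the surface is the cone on the right-handed trefoil.

\begin{lemma}\label{lem:C}
The manifold $C(A^0)$ is the union of $I\times E$ and a 4-ball. They are glued by identifying a neighborhood of a meridian in $I\times\partial E$ with a neighborhood of the right-handed trefoil. The product framing of the meridian corresponds to the Seifert framing of the trefoil.
\end{lemma}

\begin{proof}
Write $B^4=(I\times E)\cup\nu(\Delta^0)$. The two pieces meet in $\Delta^0\times S^1$. In $\partial\nu(\Delta^0)$ this is a $0$-framed neighborhood of the axis $\eta$.

The disk $A^0$ is an unknotted disk in $\nu(\Delta^0)$, with boundary the Whitehead pattern $w$. Attaching a $+1$-framed handle along $w$ turns $\nu(\Delta^0)$ into a punctured $\CP$. Blowing down gives a 4-ball with boundary $S^3_1(w)$. There $\eta$ is the right-handed trefoil. Its framing is still zero, because $\operatorname{lk}(w,\eta)=0$.
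\end{proof}

Write $\partial M=S^1_\theta\times S^1_m\times S^1_\ell$, where the first two circles form the fiber. A coordinate circle in this 3-torus has a product framing, given by any constant transverse field. Self-intersections of disks in $M$ are measured relative to this framing.

\begin{lemma}\label{lem:M}
The manifold $M$ contains two disjoint disks with the following properties.
\begin{enumerate}
\item The first is smooth, has self-intersection $-1$, and is bounded by an $m$-circle.
\item The second is smooth except for one cusp, has self-intersection $+1$, and is bounded by a $\theta$-circle.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard handle pictures of $E(1)$ and of a cusp neighborhood \cite[Sections 8.2 and 8.3]{GS}. The surface $E(1)$ has a Lefschetz fibration with twelve vanishing cycles, alternately $\theta$-circles and $m$-circles. It also has a section of square $-1$ that misses the thimbles. Three thimbles and the section give disjoint disks $\mathcal D_1,\dots,\mathcal D_4\subset M$ of self-intersection $-1$, bounded by
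\[
\begin{aligned}
c_1&=S^1\times\{m_1\}\times\{\ell_1\}, & c_2&=\{\theta_2\}\times S^1\times\{\ell_2\},\\
c_3&=\{\theta_3\}\times S^1\times\{\ell_3\}, & c_4&=\{\theta_4\}\times\{m_4\}\times S^1 .
\end{aligned}
\]
We take coordinates with different subscripts to be distinct. The disk $\mathcal D_2$ is the one required in (1).

Choose an inward collar $\partial M\times[0,1]$ in which all four disks are products. Choose an interval $I'\subset S^1_\theta$ containing $\theta_3$ and $\theta_4$ in its interior and missing $\theta_2$. Put $B=I'\times[\frac12,1]$. Let $Q$ be the union of $B\times(S^1_m\times S^1_\ell)$ with neighborhoods of the parts of $\mathcal D_3$ and $\mathcal D_4$ beyond the collar. Then $Q$ misses $\mathcal D_2$, and it meets $\mathcal D_1$ in $B\times\{(m_1,\ell_1)\}$.

The manifold $Q$ is $D^2\times T^2$ with $(-1)$-framed handles attached along two dual curves in separate fibers. It is therefore a cusp neighborhood, that is, the $0$-trace of the right-handed trefoil. Under this identification $B\times\{\mathrm{pt}\}$ is the cocore of the 2-handle. So $Q$ contains a PL sphere of square zero, with one cusp, that meets $\mathcal D_1$ transversely in one point. Orient the sphere so that this point is positive, and resolve the intersection. The resulting disk has one cusp and self-intersection $-1+0+2=1$.
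\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Place $P$ in a Heegaard torus of $S^3$ as a thin neighborhood of $a\cup b$. Do this so that $a$ bounds a meridian disk on one side of the torus and $b$ bounds one on the other side. Let $L_1$ and $L_2$ be small circles linking the bands of $P$ along $a$ and $b$. Together with $\gamma=\partial P$, they form the Borromean rings. Let $Y$ be the exterior of the unlink $L=L_1\cup L_2$.

The meridian disk bounded by $a$ meets $L$ in one point, which lies on $L_1$. It therefore restricts to an annulus $R_a\subset Y$ from $a$ to a meridian of $L_1$. Similarly, an annulus $R_b$ runs from $b$ to a meridian of $L_2$, leaving $P$ on the opposite side. A short arc $\beta$ in the Heegaard torus joins $\gamma$ to $\partial\nu(L_1)$, missing $R_a$, $R_b$ and the interior of $P$. We now embed $C(A^0)$ in $Z_0=E(1)_L\#\CPb$.

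\smallskip
\emph{The piece $I\times E$.} Choose distinct points $\theta_a,\theta_b\in S^1$. Cap $\{\theta_a\}\times R_a$ in $M_1$, and $\{\theta_b\}\times R_b$ in $M_2$, with the smooth disks of Lemma \ref{lem:M}. This gives disjoint disks attached to opposite sides of the hypersurface $S^1\times P$. Each has self-intersection $-1$ relative to the field $\partial_\theta$, which induces the surface framings of $a$ and $b$.

Perform ambient surgery on $S^1\times P$ along both disks. The two sides induce opposite orientations on $S^1\times P$. For a fixed orientation, the two surgery coefficients are therefore $-1$ and $+1$. So the new hypersurface is the mapping torus of a product of oppositely handed twists along $a$ and $b$. It is a copy of $E$, and its collar $S^1\times R$ is unchanged. A tubular neighborhood is a copy of $I\times E$. We direct $I$ so that this embedding preserves orientation.

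\smallskip
\emph{The 4-ball.} Cap the annulus $S^1\times\beta$ in $M_1$ with the singular disk of Lemma \ref{lem:M}. The resulting disk meets $I\times E$ only along a meridian in $I\times\partial E$. It has one cusp. Its self-intersection relative to the product framing is $+1$, and blowing up one smooth point of the disk in $M_1$ reduces this to $0$.

A regular neighborhood of the disk is a 4-ball in which the disk is the cone on the right-handed trefoil. Self-intersection zero means that the product framing is the Seifert framing of the trefoil. By Lemma \ref{lem:C}, the union of this ball with $I\times E$ is $C(A^0)$. Let $V$ be the closure of its complement in $Z_0$. Since $C(A^0)$ is a homology ball, $H_1(V)=0$ and $b^+(V)=3$.

\smallskip
\emph{Changing $n$.} Extend $\varphi^n$ by the identity over the $+1$-framed handle attached along $J$. It carries the sphere associated to $A^0$ to the sphere associated to $A^n$. So it induces a diffeomorphism $C(A^0)\to C(A^n)$ that equals $f^n$ on the boundary. Hence $V\cup C(A^n)$ is obtained from $Z_0$ by cutting along $\partial C(A^0)$ and regluing by $f^{\pm n}$.

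The support of $f$ lies in $S^1\times R'$, where $R'\subset Y$ is a parallel copy of the annulus $R\subset P$. So the operation is the product of $S^1$ with the following operation on $Y$: cut along $R'$ and reglue by $\pm n$ Dehn twists. This is $\pm1/n$-surgery on the core of $R'$, which is isotopic to $\gamma$ with its Seifert framing. It turns $Y$ into the exterior of $W(\pm n)$. Meridians and longitudes are preserved, because $\operatorname{lk}(\gamma,L_j)=0$. The result is $E(1)_{W(\pm n)}\#\CPb$.
\end{proof}

\section{Cabled disks and the adjunction complex}

We prove Theorem \ref{thm:cable} in the following form, which implies it by Lemma \ref{lem:compare}.

\begin{prop}\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:cable}, $\rho(A_p,A'_p)\geq p$ for every $p\geq1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zero}, the case $p=1$ follows from the case $p=2$. So assume $p\geq2$.

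Let $\mathcal H$ be the $+1$-framed 2-handle attached to $B^4$ along $K$. Form the closed manifold
\[
X=(B^4\cup\mathcal H\cup V)\#p^2\CPb,
\]
with the connected sums taken inside $\mathcal H$. Let $h$ generate $H_2(B^4\cup\mathcal H)$, and let $e_1,\dots,e_{p^2}$ be the exceptional classes. Let $\fs$ restrict to $\ft$ on $V$, with $c_1(\fs)$ equal to $1$ on $h$ and on each $e_i$. None of this depends on a choice of slice disk.

The union $\nu(A)\cup\mathcal H$ is a disk bundle over $S^2$ of Euler number $1$. After the blow-ups it is a punctured copy of $N=\CP\#p^2\CPb$. So $A$ determines a decomposition
\begin{equation}\label{eq:split}
(X,\fs)=(V\cup C(A),\ft)\#(N,\fu).
\end{equation}
The disk $A'$ determines a second such decomposition of the same pair $(X,\fs)$.

Next we cap off the cable knot. Let $\lambda$ and $m$ be the longitude and meridian of $K$. The framing curve of $\mathcal H$ is $\lambda'=\lambda+m$, and the cable has slope
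\[
p\lambda+m=p\lambda'-(p-1)m .
\]
In $\partial\mathcal H\cong S^3$ the cable is therefore a $(p,p-1)$ torus knot, up to mirror image. It bounds a surface in $\mathcal H$ of genus $\frac12(p-1)(p-2)$. Tube this surface to all the exceptional spheres, oriented either all positively or all negatively. Call the results $G^+$ and $G^-$.

For any surface $\Sigma\subset B^4$ bounded by the cable, put $F^\pm(\Sigma)=\Sigma\cup G^\pm$. Then
\[
[F^\pm(\Sigma)]=ph\pm\sum_i e_i,\qquad [F^\pm(\Sigma)]^2=0,\qquad |\langle c_1(\fs),[F^\pm(\Sigma)]\rangle|=p^2\pm p>0 .
\]
If $g(\Sigma)\leq p-1$, then
\[
2g(F^\pm(\Sigma))-2=2g(\Sigma)+p^2-3p\leq p^2-p-2<p^2-p .
\]
So both $F^+(\Sigma)$ and $F^-(\Sigma)$ are vertices of $\mathcal K(X,\fs)$, and we may define
\[
\Phi(\Sigma)=\Theta(F^+(\Sigma))-\Theta(F^-(\Sigma)).
\]
An isotopy or tubing of $\Sigma$ induces an isotopy or tubing of each $F^\pm(\Sigma)$. By Lemma \ref{lem:component}, $\Phi$ is constant on $(p-1)$-equivalence classes.

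The cable $A_p$ lies in $\nu(A)$. Hence both surfaces $F^\pm(A_p)$ lie in the summand $N$ of \eqref{eq:split}. Theorem \ref{thm:konno} gives $\Phi(A_p)=\pm\SW(V\cup C(A),\ft)$. The second decomposition gives $\Phi(A'_p)=\pm\SW(V\cup C(A'),\ft)$. These integers have different absolute values, so $A_p$ and $A'_p$ are not $(p-1)$-equivalent.
\end{proof}

\section{Disks with prescribed stabilization distances}

\subsection{Exact distances}

Write $A^n_p$ for the $(p,1)$-cable of $A^n$. It is a ribbon $\Z$-disk for $J_p$.

\begin{prop}\label{prop:exact}
If $n\neq n'$, then
\[
\rho(A^n_p,A^{n'}_p)=\mu(A^n_p,A^{n'}_p)=d(A^n_p,A^{n'}_p)=p .
\]
\end{prop}

\begin{proof}
Proposition \ref{prop:upper} gives $d\leq p$. By Lemma \ref{lem:compare}, it remains to show that $\rho\ge p$. The diffeomorphism $\varphi^{-n'}$ fixes $J_p$ and carries our pair to $(A_p^{n-n'},A^0_p)$. So we may assume $n'=0$.

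Take $V$ from Proposition \ref{prop:V}, and apply Theorem \ref{thm:FS}, formula \eqref{eq:alex} and the blow-up formula. All Seiberg--Witten invariants of $V\cup C(A^0)$ vanish. The manifold $V\cup C(A^n)$ has invariant $\pm n$ on the class $[T_1]+[T_2]+e$, where $e$ is the exceptional class. This class has square $-1=2\chi+3\sigma$, so its formal dimension is zero. Let $\ft$ be its restriction to $V$, and apply Proposition \ref{prop:lower}.
\end{proof}

The knot $J_p$ has genus $p$. So the bound in Proposition \ref{prop:diameter} is sharp to within a factor of two, even for exotic disks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Proposition \ref{prop:exact} and the theorem of Conway and Powell. For part (2), put
\[
D_x=A_1^{x_1}\,\natural\cdots\natural\,A_p^{x_p}.
\]
These are ribbon $\Z$-disks for $K_p$, so they are topologically isotopic. We show that
\begin{equation}\label{eq:all}
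\rho(D_x,D_y)=\mu(D_x,D_y)=d(D_x,D_y)=\delta(x,y).
\end{equation}

Let $q=\delta(x,y)>0$, and attach $q$ trivial tubes to $D_x$. For $i=1,\dots,q$ in turn, slide the tubes onto the $i$th summand. Since $i\le q$, Proposition \ref{prop:upper} gives an isotopy from $A_i^{x_i}\#qT^2$ to $A_i^{y_i}\#qT^2$. The remaining summands already agree. Thus $d(D_x,D_y)\leq q$.

Let $z$ be obtained from $x$ by replacing $x_q$ with $y_q$. Lemma \ref{lem:ribbon} and Proposition \ref{prop:exact} give $\rho(D_x,D_z)=q$. The upper bound just proved gives $\rho(D_z,D_y)\leq q-1$. The ultrametric inequality then forces $\rho(D_x,D_y)\geq q$. Lemma \ref{lem:compare} completes the proof of \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
A knot bounds only countably many isotopy classes of disks. On these, $\mu$ is integer-valued and satisfies the ultrametric inequality. It is bounded by Proposition \ref{prop:diameter}. So the conditions are necessary.

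Conversely, let $(S,s)$ be a countable ultrametric space with values in $\{0,\dots,p\}$. For $1\leq q\leq p$, the condition $s(u,v)<q$ is an equivalence relation. Label its classes by distinct integers, and let $x_q(u)$ be the label of the class of $u$. Then $x_q(u)\neq x_q(v)$ exactly when $s(u,v)\geq q$. Hence $\delta(x(u),x(v))=s(u,v)$. By \eqref{eq:all}, the disks $D_{x(u)}$ realize $S$ for both $\mu$ and $d$.
\end{proof}

\subsection{Letting the boundary move}

The use of hyperbolic boundary to remove the ``rel boundary'' condition goes back to Akbulut and Ruberman \cite{AR}; see also \cite{GHKP}. We need the following theorem of Silver and Whitten \cite[Theorem 2.2]{SW}: from any knot there is a concordance, consisting of births and saddles, to a hyperbolic knot.

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Let $C$ be such a concordance from $K_p$ to a hyperbolic knot $K'$. The ribbon disks $CD_x$ are topologically isotopic. Gluing on $C$ cannot increase $d$, and it preserves $\rho$ by Lemma \ref{lem:ribbon}. So these disks also satisfy \eqref{eq:all}.

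Diffeomorphisms of $B^4$ preserving $K'$ act on the set of $k$-equivalence classes of surfaces bounded by $K'$. Here we reorient a surface whenever $K'$ is reversed. We claim that all orbits are finite. The group $\pi_0\operatorname{Diff}(S^3,K')$ is finite because $K'$ is hyperbolic. So it suffices to show that a diffeomorphism $\psi$ whose boundary restriction is trivial in this group preserves the isotopy class of every surface $\Sigma$.

Isotope $\psi$, through diffeomorphisms preserving $K'$, until it is the identity near $S^3$. The image of $\Sigma$ keeps the boundary $K'$ throughout, so its isotopy class is unchanged. Rescaling now isotopes $\psi$ rel boundary until its support lies in a small ball missing $\Sigma$. This proves the claim.

Fix $q$ and a tail $t=(x_{q+1},\dots,x_p)$. By \eqref{eq:all}, the $(q-1)$-equivalence class of $CD_x$ depends only on $x_q$ and $t$. For this $t$, different values of $x_q$ give different classes. Since orbits are finite, there is an infinite set $I_q(t)\subset\Z$ whose elements give classes in distinct orbits. Put
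\[
\Lambda=\{x\in\Z^p: x_q\in I_q(x_{q+1},\dots,x_p)\text{ for all }q\}.
\]
Bijections between the sets $I_q(t)$ and $\Z$ give an isometry from $\Lambda$ to $\Z^p$.

If $x,y\in\Lambda$ and $\delta(x,y)=q>0$, then the $(q-1)$-equivalence classes of $CD_x$ and $CD_y$ lie in different orbits. Attaching fewer than $q$ 1-handles does not change these classes. So no diffeomorphism of $B^4$ relates the stabilized surfaces. Reindexing $\Lambda$ by $\Z^p$ gives the disks $D'_x$.
\end{proof}

\section{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Fix a slice disk $D_0$ for $K$. For any slice disk $D$ of $K$, let $S(D)=D\cup\overline{D_0}\subset S^4$.

Build an annulus $C\subset S^3\times I$ as follows. Cap $K\times\{0\}$ with $\overline{D_0}$ in the lower half, cap $K\times\{1\}$ with $D_0$ in the upper half, and join the two disks by a tube crossing the middle level once. Then $CD=D_0\#S(D)$. The annuli $C$ and $K\times I$ are homologous, so $r=d(C,K\times I)$ is finite. It follows that $d(D,D_0\#S(D))\leq r$ for every $D$. By the triangle inequality,
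\[
d(D,D')\leq 2r+d(S(D),S(D')).
\]
If $D$ and $D'$ are topologically isotopic rel boundary, then $S(D)$ and $S(D')$ are topologically isotopic. So unboundedness for disks implies unboundedness for spheres.

Conversely, let $u$ be the distance from $S_0=S(D_0)$ to the unknotted sphere. For any 2-knot $S$ we have $S(D_0\#S)=S_0\#S$ and $d(S,S_0\#S)\le u$. Therefore
\[
d(S,S')\leq 2u+d(S_0\#S,S_0\#S')\leq 2u+d(D_0\#S,D_0\#S').
\]
If $S$ and $S'$ are topologically isotopic, then so are the disks $D_0\#S$ and $D_0\#S'$. So unboundedness for spheres implies unboundedness for disks with boundary $K$.
\end{proof}

\end{document}
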